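\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{amsthm, thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tww}{tww}

\title{Twin-width and strong tree-width, three vertices at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Twin-width can be exponential in tree-width, but Heinrich and Raßmann showed that it is at most $\frac32k+O(\sqrt{k\ln k})$ on graphs of strong tree-width~$k$.
Their proof rests on a probabilistic theorem of Ahn, Hendrey, Kim, and Oum about the twin-width of arbitrary graphs of a given order.

We give a short, self-contained proof of the sharper bound $\lceil\frac32k\rceil$.
The probabilistic theorem is replaced by the observation that no vertex distinguishes three other vertices pairwise.
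Given a strong tree decomposition of width $k$ of an $n$-vertex graph, the proof produces the contraction sequence in time $O(kn)$.
\end{abstract}

\section{Introduction}
Twin-width was introduced by Bonnet, Kim, Thomassé, and Watrigant~\cite{BKTW}.
To \emph{contract} a graph~$G$, one repeatedly merges two parts of a partition of $V(G)$, going from the partition into singletons to the partition with one part.
Two parts are \emph{red neighbors} if there is both an edge and a non-edge between them.
The \emph{twin-width} $\tww(G)$ is the least $d$ such that $G$ can be contracted without any part ever having more than $d$ red neighbors.

Graphs of bounded tree-width have bounded twin-width~\cite{BKTW}, but the dependence is exponential~\cite{BD}.
The situation is different for \emph{strong tree-width}~\cite{Seese,Halin}, where the bags of the decomposition are disjoint.
The first main result of Heinrich and Raßmann~\cite[Theorem~1.1]{HR} is that every graph $G$ of strong tree-width $k$ satisfies
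\begin{equation}\label{eq:HR}
	\tww(G)\leq \frac32k+1+\frac12\left(\sqrt{k\ln k}+\sqrt k+2\ln k\right).
\end{equation}

\subparagraph*{Motivation.}
The proof of~\eqref{eq:HR} in~\cite{HR}, which is the only one we know of, contracts the bags from the leaves to the root.
It allows each part $k$ red neighbors in the parent bag, so only about $k/2$ are left for the bag that is being contracted.
This is achieved with the theorem of Ahn, Hendrey, Kim, and Oum~\cite[Theorem~1.1]{AHKO} that graphs of order $k$ have twin-width less than $\frac12(k+\sqrt{k\ln k}+\sqrt k+2\ln k)$.
That theorem carries most of the difficulty.
It is proved by contracting suitable pairs in a random order, and the analysis needs a count of lattice paths, a tail estimate, and a union bound.

\subparagraph*{Our results.}
We show that none of these tools is needed, and that the error term can be dropped.
\begin{restatable}{theorem}{Main}\label{thm:main}
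	Every graph $G$ of strong tree-width $k$ satisfies
	\[\tww(G)\leq\left\lceil\frac32k\right\rceil.\]
\end{restatable}
Since $\lceil\frac32k\rceil\leq\frac32k+\frac12$, this implies~\eqref{eq:HR} for every $k\geq1$.
The proof uses only the definitions, and it gives a deterministic $O(kn)$-time algorithm (Corollary~\ref{cor:algorithm}).

\subparagraph*{Contracting a bag together with a view of its parent.}
We do not bound the red neighbors in a bag and in its parent bag separately, but trade one kind against the other.
We first pair up the vertices of the bag.
When choosing a pair, we charge $1$ for each vertex of the parent bag that distinguishes its two members, and only $\frac12$ for each such vertex of the bag itself.
Among any three vertices, some pair is charged at most $k$, and such a pair is safe no matter which other pairs are formed.
Once the bag is paired up, so few parts are left that they can be merged arbitrarily.

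\subparagraph*{Further related work.}
The plan of forming pairs and then finishing arbitrarily is taken from~\cite{AHKO}.
There the pairs are found by averaging over a large set of vertices~\cite[Proposition~4.1]{AHKO}, as in the Plotkin bound for codes~\cite{Plotkin}.
Our observation on three vertices is the smallest case of this averaging.
The new ingredient is the weighting, which makes this case sufficient and makes the order of the pairs irrelevant.
A different way to contract groups of similar vertices before finishing arbitrarily is given in~\cite{BLS}.

Our traversal of the tree follows~\cite{HR}, which in turn extends the contraction sequence for trees from~\cite{BKTW}.
We keep one part per node for everything contracted below it, in the spirit of the auxiliary red pendant vertices in the proof of~\cite[Theorem~1.2]{HR}.
The results of~\cite{HR} on highly connected components and on adhesion are independent of~\eqref{eq:HR}, and we do not treat them here.

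\subparagraph*{Organization of the paper.}
Section~\ref{sec:prelims} contains the definitions, and Section~\ref{sec:stw} contains the proof of Theorem~\ref{thm:main} and the algorithm.
Section~\ref{sec:conclusion} discusses how far the bound is from optimal.

\section{Preliminaries}\label{sec:prelims}

\subparagraph*{Graphs.}
Graphs are finite, simple, and non-empty, and $G[A]$ is the subgraph of $G$ induced by~$A$.
An edge \emph{leaves} $A$ if exactly one of its ends is in $A$.
A \emph{pair} is a set of two vertices, adjacent or not.
A vertex $v$ \emph{splits} a pair $X$ if $v\notin X$ and $v$ is adjacent to exactly one vertex of $X$.

\subparagraph*{Twin-width.}
We use the standard description of twin-width by partitions~\cite{BKTW,HR}.
Distinct parts $X$ and $Y$ of a partition of $V(G)$ are \emph{red neighbors} if some, but not all, of the pairs $\{x,y\}$ with $x\in X$ and $y\in Y$ are edges.
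The \emph{red degree} of a part is its number of red neighbors.
To \emph{merge} two parts is to replace them by their union.
A \emph{contraction sequence} is a sequence of merges leading from the partition into singletons to $\{V(G)\}$, and its \emph{width} is the largest red degree that occurs along the way.
The \emph{twin-width} $\tww(G)$ is the least width of a contraction sequence.

We use three immediate facts without further mention.
Red neighbors are joined by an edge of~$G$.
Two singletons are never red neighbors.
A singleton $\{v\}$ is a red neighbor of a pair $X$ precisely if $v$ splits~$X$.

\subparagraph*{Strong tree-width.}
A \emph{strong tree decomposition} of $G$ consists of a tree $T$ and a partition of $V(G)$ into \emph{bags} $B_t$, indexed by the nodes $t$ of $T$, such that every edge leaving $B_t$ ends in the bag of a neighbor of~$t$.
Its \emph{width} is the size of a largest bag.
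The \emph{strong tree-width} of $G$, also known as its tree-partition-width, is the least width of such a decomposition.

\section{Twin-width of graphs with small disjoint bags}\label{sec:stw}

We begin with a single bag $B$ and its parent bag $P$.

\begin{lemma}\label{lem:bag}
	Let $H$ be a graph whose vertex set is the disjoint union of sets $B\neq\emptyset$ and $P$, each of size at most~$k$.
	Starting from singletons, $B$ can be turned into one part by merges inside $B$ such that, at all times, every part inside $B$ has red degree at most $\frac32k-1$.
\end{lemma}
\begin{proof}
	For a pair $X\subseteq B$, let $b(X)$ and $p(X)$ count the vertices of $B$ and of $P$, respectively, that split~$X$.
	Call $X$ \emph{cheap} if
	\[\tfrac12b(X)+p(X)\leq k.\]
	Any three vertices of $B$ contain a cheap pair.
	Indeed, every vertex of $H$ splits at most two of the three pairs they form.
	Hence the three values of $\frac12b(X)+p(X)$ sum to at most $2(\frac12|B|+|P|)\leq3k$.

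	\emph{First phase.}
	As long as $B$ contains three singleton parts, merge two of them that form a cheap pair.
	Consider any moment of this phase.
	The red neighbors of a singleton in $B$ are pairs, so there are at most $\frac12k\leq\frac32k-1$ of them.
	For a part $X$ that is a pair, let $q$ be the number of other such parts, and let $r$ be the number of singleton parts in $B$ that split $X$.
	Then $2q+r\leq k-2$ and $r\leq b(X)$, so the red degree of $X$ is at most
	\[q+r+p(X)=\frac{2q+r}{2}+\frac r2+p(X)\leq\frac{k-2}{2}+\frac{b(X)}2+p(X)\leq\frac32k-1.\]

	\emph{Second phase.}
	At most two singletons remain in $B$, so $B$ now consists of at most $\frac12k+1$ parts.
	Merge them in any order.
	After each of these merges $B$ consists of at most $\frac12k$ parts, and each of them has red degree at most $(\frac12k-1)+|P|\leq\frac32k-1$.
\end{proof}

It remains to apply the lemma to one leaf after another.

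\Main*
\begin{proof}
	Take a strong tree decomposition of $G$ of width $k$, and attach to its tree a new root with an empty bag.
	We delete childless nodes one at a time until only the root remains.
	For a remaining node $s$, let $D_s$ be the union of the bags of those deleted nodes whose closest remaining ancestor is~$s$.
	Then every edge leaving $D_s$ ends in $B_s$.

	At each stage, consider the partition whose parts are the non-empty sets $D_s$ and the single vertices of the remaining bags.
	At the first stage it consists of singletons, and at the last stage it is $\{V(G)\}$.
	Its red degrees are at most $k$, since the red neighbors of $D_s$ lie in $B_s$, and a vertex of $B_s$ has no red neighbor other than possibly~$D_s$.

	To pass to the next stage, let $t$ be the node to be deleted and let $u$ be its parent.
	Turn $B_t$ into one part by applying Lemma~\ref{lem:bag} to $G[B_t\cup B_u]$ with $B=B_t$ and $P=B_u$.
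	Merge this part with $D_t$, and then merge the result with $D_u$, skipping merges with empty sets.
	This yields the partition of the next stage.

	We check the partitions before the merge with $D_u$.
	Every edge leaving $B_t\cup D_t$ ends in $B_u$, so the parts outside $B_t\cup D_t\cup B_u$ keep their red degrees.
	The other parts are as follows.
	\begin{itemize}
		\item A part inside $B_t$ has at most $\frac32k-1$ red neighbors in $B_t\cup B_u$, and its only other possible red neighbor is $D_t$.
		\item The red neighbors of $D_t$ lie in $B_t$, and those of $B_t\cup D_t$ lie in $B_u$. In both cases there are at most~$k$.
		\item The red neighbors of a vertex of $B_u$ are among $D_u$ and the at most $k$ parts that meet $B_t$.
	\end{itemize}
	Thus no red degree exceeds $\max(\frac32k,k+1)\leq\lceil\frac32k\rceil$.
\end{proof}

\begin{corollary}\label{cor:algorithm}
	Given the adjacency lists of an $n$-vertex graph and a strong tree decomposition of width $k$, the merges of a contraction sequence of width at most $\lceil\frac32k\rceil$ can be listed in time $O(kn)$.
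\end{corollary}
\begin{proof}
	Each vertex has fewer than $2k$ neighbors in its own bag and its parent bag together, so the graph has fewer than $2kn$ edges.
	In time $O(kn)$ we can therefore record, for every vertex, its adjacencies to these two bags as a $0/1$-vector of length at most $2k$.
	A cheap pair among three vertices is then found in time $O(k)$.
	If we name each part by one of its vertices, then all other merges are chosen in constant time each.
	There are $n-1$ merges in total.
\end{proof}

\section{Conclusion and further research}\label{sec:conclusion}
We obtained the bound $\tww(G)\leq\lceil\frac32k\rceil$ for graphs of strong tree-width $k$ (Theorem~\ref{thm:main}) by a greedy procedure that compares only three vertices at a time (Lemma~\ref{lem:bag}).
For $k=1$ the bound is attained, since trees have strong tree-width $1$ and some trees have twin-width~$2$.

For large $k$, Heinrich and Raßmann~\cite[Section~3]{HR} showed that twin-width and strong tree-width coincide on Paley graphs.
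The best possible leading coefficient therefore lies between $1$ and $\frac32$.
We have aimed for a short argument and have not tried to determine it.
A natural place to look for an improvement is the second phase of Lemma~\ref{lem:bag}, where the merges are still arbitrary.

\end{document}
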